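\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Code}{\mathscr{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ET}{\mathbb{T}}
\newcommand{\sub}{\mathbb{S}}
\newcommand{\del}{\mathbb{D}}
\newcommand{\ins}{\mathbb{I}}
\newcommand{\lev}{\mathbb{L}}

\begin{document}
\title{Coding over Sets Beyond the Gilbert-Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes for unordered sets of $M=2^{\beta L}$ binary sequences of length $L$, where $s$ sequences may be lost and $t$ sequences may suffer $\epsilon$ errors each, for fixed $s,t,\epsilon$. We show that one or two sequences with substitution or edit errors can be corrected with redundancy $(t+o(1))\log M$, and up to four sequences with deletion errors with redundancy $(\lfloor t/2\rfloor+o(1))\log M$. These values are optimal and are at most half of the Gilbert-Varshamov bound. We also find the optimal redundancy in several cases with one lost sequence. For arbitrary $t$, we lower the Gilbert-Varshamov bound by $\log M$ whenever $s\le1$ or $\beta\le1/2$, and we give a bound in which the coefficient of $\log M$ does not grow with $s$. Finally, we prove that meeting the sphere packing bound for all parameters would settle an open problem on nonbinary block codes of fixed distance.
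\end{abstract}

\begin{IEEEkeywords}
Behrend construction, coding over sets, DNA data storage, edit errors, Gilbert-Varshamov bound, sphere packing bound
\end{IEEEkeywords}

\section{Introduction}

A file stored in synthetic DNA is spread over many short strands that share one container. The reader gets these strands back in no particular order. Some are missing, and some contain substitutions, insertions or deletions. Lenz, Siegel, Wachter-Zeh and Yaakobi \cite{LSWY} modeled this situation by a channel whose input is a set of $M=2^{\beta L}$ sequences of length $L$, with $0<\beta<1$. The channel drops at most $s$ sequences and makes at most $\epsilon$ errors in each of at most $t$ others.

Let $r^*$ be the least redundancy of a code for this channel, with $s,t,\epsilon$ fixed. Put $\theta=2t$ for substitutions or general edits, and $\theta=t$ for deletions only or insertions only. For substitutions and for deletions, the Gilbert-Varshamov bounds of \cite[Thms.~3 and 4]{LSWY} read
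\begin{equation}\label{eq:gv}
r^*\le sL+(s+\theta)\log M+O(\log L),
\end{equation}
and \cite[Const.~2]{LSWY} gives $r^*\le(s+\theta)L$. The known lower bounds have the coefficient $\lfloor\theta/2\rfloor$ in place of $s+\theta$. They were proved for substitutions in \cite[Thm.~7]{LSWY} and for deletions with $s=0$ by Wei and Schwartz \cite{WS}. The natural question is whether
\begin{equation}\label{eq:goal}
r^*=sL+\lfloor\theta/2\rfloor\log M+o(\log M).
\end{equation}
To our knowledge, this was open even for a single substitution. We prove the following, for all four error types and every fixed $\epsilon$.
\begin{itemize}
\item Equation \eqref{eq:goal} holds whenever $2s+\theta\le4$, for every $\beta$ (Theorem~\ref{thm:opt}).
\item If $s\le1$ or $\beta\le1/2$, the coefficient $s+\theta$ in \eqref{eq:gv} can be replaced by $s+\theta-1$, with error term $o(\log M)$ (Theorem~\ref{thm:gv}).
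\item If $\beta\le1/4$, it can be replaced by $2\theta$, whatever the value of $s$ (Theorem~\ref{thm:loss}).
\item The lower bound in \eqref{eq:goal} holds for all $s$. More strongly, $r^*-sL$ is at least the redundancy of the best $q$-ary block code of length $\Theta(M)$ and distance $\theta+1$, up to a constant. Here $q$ is any fixed alphabet size, except that for substitutions and edits with $\epsilon=1$ we take $q=2$ (Theorem~\ref{thm:conv}).
\end{itemize}
We do not prove \eqref{eq:goal} for $2s+\theta\ge5$. By the last item, doing so for all parameters would show that the Hamming bound has the correct leading term for every fixed alphabet and distance. This is open for every distance from six on \cite{YD,Yek}.

{\bf Related work:} Wei and Schwartz \cite{WS} determined the leading term when the number of errors per sequence is unbounded. They also showed that $r^*=O(\log L)$ for deletions with $s=0$ and $t=1$, so this one case of \eqref{eq:goal} was known. Sima, Raviv and Bruck \cite{SRB1,SRB2} studied a bounded total number of errors and obtained efficient codes whose redundancy is optimal up to a constant factor. The idea of letting the data serve as its own index is theirs.

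The closest result in the Hamming metric is due to Yekhanin \cite{Yek}. Building on \cite{YD}, he constructed $q$-ary codes of length $n$ and distance $d\ge4$ with $(d-3+o(1))\log n$ redundant bits, which is optimal for $d=4,5$. He combines moment checks with the sphere construction of Behrend \cite{Beh}, a combination that Ruzsa \cite{Ruz} used for equations in four variables. We use both ingredients, but the codes of \cite{Yek} do not carry over to sets. An error in the index moves a sequence to another position, and the positions cannot be confined to a sphere because the data decide which of them occur. Lemma~\ref{lem:convex} deals with this. It is related in purpose to the solution-free sets that exclude rainbow cycles in hypergraphs \cite{GS,KSW}.

The saving of one $\log M$ in Theorem~\ref{thm:gv} comes from Varshamov's argument \cite{Var}. En Gad \cite{EG} obtained the analogous saving for edits in a single long word, by applying a random binary matrix to substring counts (cf. \cite{Ukk}). Our index uses a sparse matrix in a similar way. Our tags are an instance of syndrome compression \cite{SGB}.

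Section~\ref{sec:model} recalls the channel. Section~\ref{sec:gv} reduces the coding problem to detecting a few clusters of labels and improves the Gilbert-Varshamov bound. Section~\ref{sec:sp} contains the lower bound, Section~\ref{sec:con} the constructions, and Section~\ref{sec:end} the remaining questions.

\section{Channel Model}\label{sec:model}

\subsection{Notation}
Logarithms are binary, $\Sigma_2=\{0,1\}$, and $d_H$ is the Hamming distance. The parameters $s\ge0$, $t\ge1$, $\epsilon\ge1$ and $0<\beta<1$ are fixed, $\log M=\beta L+O(1)$, and $L\to\infty$. Thus $o(L)$ and $o(\log M)$ mean the same. Implied constants may depend on all fixed parameters. We choose primes by Bertrand's postulate without further comment.

The \emph{Vandermonde argument} is the following fact. If the $\alpha_i$ are distinct elements of a field, $\ve v$ has at most $j$ nonzero entries, and $\sum_iv_i\alpha_i^h=0$ for $0\le h<j$, then $\ve v=\ve0$.

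\subsection{DNA Channel Model}
Let $\X_M^L$ be the family of $M$-element subsets of $\Sigma_2^L$. The error type $\ET$ is one of $\sub$ (substitutions), $\del$ (deletions), $\ins$ (insertions) and $\lev$ (all three).

\begin{defn}[\cite{LSWY}]
The $(s,t,\epsilon)_\ET$ channel partitions its input $\cS\in\X_M^L$ into correct, lost and erroneous sequences $\mathcal C,\mathcal L,\mathcal E$, with $|\mathcal L|\le s$ and $|\mathcal E|\le t$. It changes each member of $\mathcal E$ into a different sequence by at most $\epsilon$ errors of type $\ET$. If $\mathcal E'$ is the set of results, the output is $\mathcal C\cup\mathcal E'$. Two inputs are \emph{confusable} if they have a common output. A code $\Code\subseteq\X_M^L$ is \emph{$(s,t,\epsilon)_\ET$-correcting} if no two distinct codewords are confusable. Its \emph{redundancy} is $r(\Code)=\log\binom{2^L}{M}-\log|\Code|$.
\end{defn}

We write $r^*$ for the least redundancy of such a code, and we set
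\[
\theta=\begin{cases}2t,&\ET\in\{\sub,\lev\},\\ t,&\ET\in\{\del,\ins\},\end{cases}
\qquad\qquad w=2s+\theta .
\]
Table~\ref{tab} compares our results with \eqref{eq:gv}.

\begin{table}[t]
\centering
\caption{Bounds on $r^*$, with terms $o(\log M)$ omitted. The last two columns also hold with $\lev$ in place of $\sub$ and with $\ins$ in place of $\del$. The bound $(s+\theta)L$ of \cite{LSWY} holds in every row as well.}
\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\toprule
Error correction & Gilbert-Varshamov bound \cite{LSWY} & New upper bound & Lower bound\\
\midrule
$(0,t,\epsilon)_\sub$, $t\le2$ & $2t\log M$ & $t\log M$ & $t\log M$\\
$(1,1,\epsilon)_\sub$ & $L+3\log M$ & $L+\log M$ & $L+\log M$\\
$(0,t,\epsilon)_\del$, $2\le t\le4$ & $t\log M$ & $\lfloor t/2\rfloor\log M$ & $\lfloor t/2\rfloor\log M$\\
$(1,t,\epsilon)_\del$, $t\le2$ & $L+(t+1)\log M$ & $L+\lfloor t/2\rfloor\log M$ & $L+\lfloor t/2\rfloor\log M$\\
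\midrule
$s\le1$ or $\beta\le1/2$ & $sL+(s+\theta)\log M$ & $sL+(s+\theta-1)\log M$ & $sL+\lfloor\theta/2\rfloor\log M$\\
$\beta\le1/4$ & $sL+(s+\theta)\log M$ & $sL+2\theta\log M$ & $sL+\lfloor\theta/2\rfloor\log M$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Confusable Sets}
Two sequences in $\Sigma_2^L$ are \emph{close} if their edit distance is at most $2\epsilon$. Let $\cN(\ve x)$ be the set of sequences close to $\ve x$. It contains $\ve x$ and has size $L^{O(1)}$. For a set $\mathcal U$, put $\cN(\mathcal U)=\bigcup_{\ve x\in\mathcal U}\cN(\ve x)$.

\begin{lemma}\label{lem:conf}
Let $\cS_1,\cS_2\in\X_M^L$ be confusable. Then
\begin{enumerate}
\item[(a)] the symmetric difference $\cS_1\triangle\cS_2$ lies in $\cN(\mathcal W)$ for some set $\mathcal W$ of at most $w$ sequences;
\item[(b)] $|\cS_2\setminus\cN(\cS_1)|\le s$;
\item[(c)] $|\cS_1\setminus\cS_2|\le s+\theta$.
\end{enumerate}
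\end{lemma}
\begin{proof}
Write the common output as $\mathcal C_1\cup\mathcal E_1'=\mathcal C_2\cup\mathcal E_2'$. Each sequence of $\cS_2\setminus\mathcal L_2$ produces an output sequence that is also produced by a member of $\cS_1$. This gives (b).

A sequence in $\cS_1\setminus\cS_2$ lies in $\mathcal L_1\cup\mathcal E_1\cup\mathcal E_2'$, and the same holds with the roles exchanged. For $\ET\in\{\sub,\lev\}$ this gives (c), and it gives (a) with $\mathcal W=\mathcal L_1\cup\mathcal L_2\cup\mathcal E_1\cup\mathcal E_2$.

For $\ET\in\{\del,\ins\}$, erroneous outputs have length different from $L$. Hence $\mathcal C_1=\mathcal C_2$, which gives (c), and $\mathcal E_1'=\mathcal E_2'$. Every member of $\mathcal E_2$ is therefore close to a member of $\mathcal E_1$, and (a) holds with $\mathcal W=\mathcal L_1\cup\mathcal L_2\cup\mathcal E_1$.
\end{proof}

\section{Gilbert-Varshamov Bounds}\label{sec:gv}
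We give each sequence of a data set a label of about $\log M$ bits, computed from the data. The labels within one set will be distinct, and the label sets of two confusable inputs will differ only in a few small clusters.

\subsection{Labeling Sequences}
Fix $\delta>0$ with $\beta+3\delta<1$. We let $\delta$ tend to zero at the end. Put
\[
n=\lceil(\beta+3\delta)L\rceil,\qquad \tau=\lceil\log^7L\rceil,\qquad K=2\lceil1/\delta\rceil .
\]
The first step turns edits into substitutions while losing little information. Its proof is in Appendix~\ref{app:embed}.

\begin{lemma}\label{lem:embed}
For large $L$ there is a map $\psi:\Sigma_2^L\to\Sigma_2^L$ such that $d_H(\psi(\ve x),\psi(\ve y))\le\tau$ for all close $\ve x,\ve y$, and every point has at most $2^{\delta L}$ preimages.
\end{lemma}

The \emph{index} $\ve z(\ve x)\in\Sigma_2^n$ consists of the first $n$ bits of $\psi(\ve x)$. At most $2^{L-n+\delta L}$ sequences share an index. We number the sequences with a given index starting from $0$, and denote the number of $\ve x$ by $b(\ve x)$.

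Call $\cS\in\X_M^L$ \emph{regular} if, for every Hamming ball of radius $2\tau$ in $\Sigma_2^n$, at most $K/2$ sequences of $\cS$ have their index in the ball.

\begin{lemma}\label{lem:regular}
For large $L$, at least half of the sets in $\X_M^L$ are regular.
\end{lemma}
\begin{proof}
A ball of radius $2\tau$ has $2^{o(L)}$ points. The fraction $p$ of sequences with index in a given ball thus satisfies $Mp\le M2^{-n+\delta L+o(L)}\le2^{-\delta L}$. A uniformly random $\cS$ has more than $K/2$ such sequences with probability at most $(Mp)^{K/2+1}\le2^{-L-\delta L}$. There are at most $2^L$ balls.
\end{proof}

For a regular set $\cS$ and $\ve x\in\cS$, let
\[
\mathcal U_\cS(\ve x)=\{\ve y\in\cS: d_H(\ve z(\ve y),\ve z(\ve x))\le\tau\}.
\]
Read sequences as integers below $2^L$. Let $p$ be the least prime modulo which the members of $\cN(\mathcal U_\cS(\ve x))$ are distinct. There are $L^{O(1)}$ differences between these members, and each has at most $L$ prime factors, so $p=L^{O(1)}$. The \emph{tag} of $\ve x$ is the pair $(p,\ve x\bmod p)$. All tags lie in a fixed set $\cT$ of size $L^{O(1)}$. The \emph{label} of $\ve x$ is
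\[
\ell_\cS(\ve x)=\big(\ve z(\ve x),(p,\ve x\bmod p)\big)\in\Omega\triangleq\Sigma_2^n\times\cT .
\]

\begin{defn}
A \emph{$w$-pattern} is a nonzero map $e:\Omega\to\{0,\pm1\}$ whose support can be partitioned into at most $w$ nonempty \emph{clusters}. Each cluster consists of at most $K$ labels whose indices lie in one Hamming ball of radius $2\tau$.
\end{defn}

\begin{lemma}\label{lem:label}
The map $\ell_\cS$ is injective on every regular set $\cS$. Let $\cS_1,\cS_2$ be regular and confusable, and let $e$ be the difference of the indicator functions of their label sets. Then $e$ is zero or a $w$-pattern. If $e=0$, at most $s$ labels belong to different sequences in $\cS_1$ and in $\cS_2$.
\end{lemma}
\begin{proof}
Suppose that $\ell_{\cS_1}(\ve x_1)=\ell_{\cS_2}(\ve x_2)$ and that $\ve x_2$ is close to some $\ve y\in\cS_1$. Since $\ve z(\ve x_1)=\ve z(\ve x_2)$, we have $\ve y\in\mathcal U_{\cS_1}(\ve x_1)$. Both $\ve x_1$ and $\ve x_2$ then lie in $\cN(\mathcal U_{\cS_1}(\ve x_1))$, and equality of the tags gives $\ve x_1=\ve x_2$. Taking $\cS_1=\cS_2$ proves injectivity. Together with Lemma~\ref{lem:conf}(b), the same observation proves the last claim.

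Now let $\ell_{\cS_1}(\ve x)$ be a label that does not occur in $\cS_2$. Then $\ve x\notin\cS_2$ or $\mathcal U_{\cS_1}(\ve x)\ne\mathcal U_{\cS_2}(\ve x)$. In both cases $\ve z(\ve x)$ is within distance $\tau$ of the index of a member of $\cS_1\triangle\cS_2$. It is therefore within distance $2\tau$ of the index of a member of the set $\mathcal W$ from Lemma~\ref{lem:conf}(a). The same holds with the roles exchanged. By regularity, each of these at most $w$ balls accounts for at most $K$ labels. Assigning each label of the support to one ball that contains its index gives the clusters.
\end{proof}

\subsection{From Detectors to Codes}
\begin{defn}
A \emph{check} is a map $f$ from $\Omega$ to a finite abelian group $G$, and its \emph{cost} is $\log|G|$. A pattern $e$ \emph{passes} the check if $\sum_\ell e(\ell)f(\ell)=0$. A \emph{$w$-detector} is a check that no $w$-pattern passes.
\end{defn}
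Several checks form a single check with values in the product group, and their costs add.

\begin{construction}\label{con:code}
Let $f$ be a $w$-detector. Let $P_0$ be the least prime that exceeds $2^{L-n+\delta L}$ and, if $s\ge2$, also exceeds $|\Omega|$. Choose $\alpha_\ell\in\F_{P_0}$ for $\ell\in\Omega$, distinct if $s\ge2$. Let $\Code_1$ be a largest family of regular sets that agree in all the values
\[
\sum_{\ve x\in\cS}f(\ell_\cS(\ve x)),\qquad
\sum_{\ve x\in\cS}b(\ve x)\,\alpha_{\ell_\cS(\ve x)}^{\,h}\in\F_{P_0}\quad(0\le h<s).
\]
\end{construction}

\begin{lemma}\label{lem:reduce}
The code $\Code_1$ is $(s,t,\epsilon)_\ET$-correcting. Suppose that $s\le1$ or $\beta\le1/2$, and that for every fixed $\delta$ there is a $w$-detector of cost $\gamma n+o(L)$. Then
\[
r^*\le sL+(\gamma-s)\log M+o(L).
\]
\end{lemma}
\begin{proof}
Let $\cS_1,\cS_2\in\Code_1$ be confusable. The difference of their label sets passes $f$, so it is zero by Lemma~\ref{lem:label}. The two sequences that carry a given label have the same index, and their values of $b$ differ for at most $s$ labels. By the Vandermonde argument, which is trivial for $s\le1$, they differ for none. Hence $\cS_1=\cS_2$.

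We have $L-n+\delta L\le(1-\beta)L$ and $\log|\Omega|\le(\beta+4\delta)L$ for large $L$. The hypothesis on $s$ and $\beta$ thus gives $\log P_0\le(1-\beta+4\delta)L+1$. By Lemma~\ref{lem:regular} and the pigeonhole principle,
\[
r(\Code_1)\le\gamma(\beta+3\delta)L+s(1-\beta+4\delta)L+o(L).
\]
As $\delta$ is arbitrary, $\limsup r^*/L\le s+(\gamma-s)\beta$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $\mathcal F$ be a family of patterns such that every label lies in the support of at most $\Delta$ members. Then there is a check of cost $\log(\Delta+1)$ that no member of $\mathcal F$ passes.
\end{lemma}
\begin{proof}
Order the labels and choose the values $f(\ell)\in\Z_{\Delta+1}$ one after another. A member of $\mathcal F$ whose last label is $\ell$ has coefficient $\pm1$ there, so it forbids exactly one value of $f(\ell)$.
\end{proof}

\begin{thm}\label{thm:gv}
If $s\le1$ or $\beta\le1/2$, then
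\[
r^*\le sL+(s+\theta-1)\log M+o(\log M).
\]
\end{thm}
\begin{proof}
Count the $w$-patterns whose support contains a given label. There are $2^{o(L)}$ choices for the signed cluster containing that label, and $2^{n+o(L)}$ choices for each of the at most $w-1$ others. Lemma~\ref{lem:greedy} gives a $w$-detector of cost $(w-1)n+o(L)$. Apply Lemma~\ref{lem:reduce} with $\gamma=w-1=2s+\theta-1$.
\end{proof}

\section{Sphere-Packing Bounds}\label{sec:sp}
Let $A_q(m,d)$ be the largest size of a $q$-ary block code of length $m$ and minimum distance $d$. Its redundancy in bits is $\rho_q(m,d)=m\log q-\log A_q(m,d)$. Shortening shows that $\rho_q(m,d)$ is nondecreasing in $m$. For fixed $q$ and $d$ it is $O(\log m)$ by the Gilbert bound.

\begin{thm}\label{thm:conv}
Fix $q\ge2$. If $\ET\in\{\sub,\lev\}$ and $\epsilon=1$, assume that $q=2$. Then there is a constant $c>0$ such that
\[
r^*\ge sL+\rho_q(\lfloor cM\rfloor,\theta+1)-O(1).
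\]
\end{thm}
\begin{proof}
We first choose a set $\mathcal B$ of $q$ words of a common constant length $m$, all starting with $0$.
\begin{itemize}
\item For $\del$, and for $\sub,\lev$ with $\epsilon\ge2$, prepend $0$ to the words of length $q$ and weight one.
\item For $\ins$, prepend $0$ to the $q$ words obtained by one deletion from an alternating word of length $q$.
\item For $\sub,\lev$ with $\epsilon=1$, take $\{00,01\}$.
\end{itemize}
For $\sub$ and $\lev$, any word of $\mathcal B$ can be changed into any other by at most $\epsilon$ errors. For $\del$ and $\ins$, all words of $\mathcal B$ have a common outcome after one error.

For $\ve u\in\Sigma_2^{L-m}$, call $\{\ve u\}\times\mathcal B$ a \emph{cell}. The cells cover a fraction $p=q2^{-m}\le1/2$ of $\Sigma_2^L$. Put $c=p/4$. A set in $\X_M^L$ is \emph{typical} if it meets at least $cM$ cells in exactly one sequence and has at least $M/4$ sequences outside all cells.

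Draw a random set one sequence at a time. Given the past, the next sequence falls into an empty cell with probability at least $p/2$, into an occupied cell with probability $o(1)$, and outside all cells with probability at least $1/3$. By the Azuma-Hoeffding inequality, except with probability $2^{-\Omega(M)}$, these events occur at least $pM/3$ times, at most $pM/12$ times and at least $M/4$ times, respectively. The set is then typical.

Let $\Code$ be $(s,t,\epsilon)_\ET$-correcting. If at least half of its codewords are atypical, then $r(\Code)=\Omega(M)$ and we are done. Otherwise, remove from each typical codeword $s$ sequences outside the cells, in all possible ways. Different codewords give different results, because $\Code$ corrects $s$ losses. We obtain a family $\mathscr F\subseteq\X_{M-s}^L$ with
\[
|\mathscr F|\ge\tfrac12|\Code|\binom{\lceil M/4\rceil}{s}.
\]

Call two members of $\X_{M-s}^L$ equivalent if they have the same singly occupied cells and agree outside those cells. A class with $j$ singly occupied cells is a copy of $\mathcal B^j$, and $j\ge cM$ if the class meets $\mathscr F$. Two distinct members of $\mathscr F$ in one class differ inside the cells, so they come from different codewords. If they differed in at most $\theta$ cells, those codewords would be confusable. Indeed, for $\sub$ and $\lev$ we change at most $t$ sequences on each side, and for $\del$ and $\ins$ we map the at most $t$ differing pairs to their common outcomes.

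Hence $\mathscr F$ meets each class in a block code of distance at least $\theta+1$, and
\[
|\mathscr F|\le2^{-\rho_q(\lfloor cM\rfloor,\theta+1)}\binom{2^L}{M-s}
\le2^{-\rho_q(\lfloor cM\rfloor,\theta+1)}\Big(\frac{M}{2^L-M}\Big)^{s}\binom{2^L}{M}.
\]
Comparing the two bounds on $|\mathscr F|$ proves the theorem.
\end{proof}

Taking $q=2$ and applying the Hamming bound, we obtain the following.

\begin{corollary}\label{cor:lower}
For all fixed parameters, $r^*\ge sL+\lfloor\theta/2\rfloor\log M-O(1)$.
\end{corollary}

\begin{remark}\label{rem:barrier}
Suppose that $\ET\in\{\del,\ins\}$ or $\epsilon\ge2$, and that $r^*\le sL+\kappa\log M+o(\log M)$. Theorem~\ref{thm:conv} then gives $\liminf_m\rho_q(m,\theta+1)/\log m\le\kappa$ for every $q$. For $\theta\ge3$ and large $q$, the best such coefficient that we know of is $\theta-2$ \cite{Yek}. For $s=0$, Theorem~\ref{thm:gv} is therefore within one $\log M$ of the record for ordered words.
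\end{remark}

\section{Code Constructions}\label{sec:con}
We now build a $3$-detector of cost $n+o(L)$ and a $4$-detector of cost $2n+o(L)$. Both save $n$ bits over Lemma~\ref{lem:greedy}. The last subsection treats many lost sequences.

\subsection{Colors and Weights}
Let $P_1$ be a prime with $n<P_1\le2n$. For $\ve v\in\Z^n$ put
\[
\sigma(\ve v)=\Big(\sum_{i=1}^nv_i\,i^h\bmod P_1\Big)_{0\le h<8\tau}.
\]
By the Vandermonde argument,
\begin{equation}\label{eq:sigma}
\ve v\in\{-2,\dots,2\}^n\text{ has at most $8\tau$ nonzero entries and }\sigma(\ve v)=\ve0\quad\Longrightarrow\quad\ve v=\ve0 .
\end{equation}
The \emph{color} $a(\ell)$ of a label $\ell$ with index $\ve z$ consists of $\sigma(\ve z)$ and the tag of $\ell$. The set of colors $\cA=\F_{P_1}^{8\tau}\times\cT$ satisfies $\log|\cA|=O(\log^8L)$.

A \emph{profile} is a nonzero vector $\ve g\in\{0,\pm1\}^{\cA}$ with at most $K$ nonzero entries. Note that two profiles are proportional only if they are equal or opposite. Two indices in one cluster differ in at most $4\tau$ positions, so by \eqref{eq:sigma} the labels of a cluster have distinct colors. A cluster of a pattern $e$ therefore defines a profile, whose entry at $a(\ell)$ is $e(\ell)$ for each label $\ell$ of the cluster.

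Behrend's argument excludes a linear equation when all coefficients but one have the same sign. We cannot control these signs with numerical weights, so we use polynomials. An identity between polynomials can be evaluated on different sets of points, and we arrange that the signs are right on one of them. Put $k=\lceil L^{1/3}\rceil$. Given polynomials $\lambda_a$ for $a\in\cA$, write $\lambda_{\ve g}=\sum_ag(a)\lambda_a$.

\begin{lemma}\label{lem:weights}
For large $L$ there are a number $E=O(\log^8L)$, sets $I_1,\dots,I_E$ of $k$ positive integers at most $(E+1)k^2$, and polynomials $\lambda_a\in\Z[T]$ with the following properties.
\begin{enumerate}
\item[(a)] Each $\lambda_a$ has degree at most $2E$ and coefficients of absolute value $2^{O(\log^9L)}$.
\item[(b)] If some real linear functional is positive on each of at most three given profiles, then there is a set $I_i$ such that $\lambda_{\ve g}(T)>0$ for each of these profiles $\ve g$ and all $T\in I_i$.
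\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:weights}. Applied to a single profile, (b) shows that $\lambda_{\ve g}\ne0$.

\subsection{A Detector for Three Clusters}
Let $z(\ell)<2^n$ be the integer whose binary digits form the index of $\ell$. Write it in base $N=2^k$, and group the digits into $D=\lceil n/k^2\rceil$ \emph{blocks} of $k$ digits. The digits of block $j$ are the coefficients of a polynomial $y_{\ell,j}(T)$ of degree less than $k$, so that
\begin{equation}\label{eq:digits}
z(\ell)=\sum_{j=0}^{D-1}N^{jk}\,y_{\ell,j}(N).
\end{equation}
Call a $4$-pattern \emph{local} if all indices in its support agree outside some set of at most $8K\tau$ blocks.

\begin{construction}\label{con:three}
Let $f_3$ be a check such that every $4$-pattern $e$ that passes it satisfies
\begin{align}
&\sum_{\ell:\,a(\ell)=a}e(\ell)=0&&\text{for all }a\in\cA,\label{eq:c1}\\
&\sum_\ell e(\ell)\,\lambda_{a(\ell)}\,y_{\ell,j}=0\ \text{ in }\Z[T]&&\text{for all }j,\label{eq:c2}\\
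&\sum_\ell e(\ell)\sum_{T\in I_i}\lambda_{a(\ell)}(T)\,y_{\ell,j}(T)^2=0&&\text{for all }i,j,\label{eq:c3}
\end{align}
and is not local.
\end{construction}

\begin{lemma}\label{lem:cost}
The check $f_3$ can be chosen with cost $n+o(L)$.
\end{lemma}
\begin{proof}
The sums in \eqref{eq:c1} have absolute value at most $4$, and at most $4K$ of them are nonzero. Identify the colors with distinct elements of a prime field of size $O(|\cA|)$. The check $\ell\mapsto(a(\ell)^h)_{0\le h<4K}$ enforces \eqref{eq:c1} by the Vandermonde argument, at cost $O(\log^8L)$.

If an integer-valued function $f$ satisfies $|f|\le X$, then reducing it modulo $4KX+1$ enforces $\sum_\ell e(\ell)f(\ell)=0$ in $\Z$, at cost $\log X+O(1)$. Condition \eqref{eq:c2} consists of at most $D(k+2E)$ such equations with $\log X=k+O(\log^9L)$. Its cost is $n+o(L)$. Condition \eqref{eq:c3} consists of $DE$ such equations with $\log X=O(k\log L)$. Its cost is $O(L^{2/3}\log^9L)$.

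Finally, a given label lies in the support of $2^{O(\tau k^2)}=2^{o(L)}$ local patterns. Lemma~\ref{lem:greedy} excludes them at cost $o(L)$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let a $4$-pattern pass $f_3$, and fix a partition of its support into at most four clusters. Then there are exactly four clusters, and they can be numbered so that their profiles are $\ve g,-\ve g,\ve g',-\ve g'$. In particular, $f_3$ is a $3$-detector.
\end{lemma}
\begin{proof}
Let $\ve g_1,\dots,\ve g_m$ be the profiles of the clusters. They sum to zero by \eqref{eq:c1}, so $m\ge2$. Suppose that the conclusion fails. Then either $m\le3$, or $m=4$ and no two profiles are opposite.

We claim that some linear functional is positive on $m-1$ of the profiles. For $m\le3$, take a functional that vanishes on none of them. Its values sum to zero, so it or its negative has the required property.

For $m=4$, let $J$ be the set of $i$ with $\ve g_i=\ve g_1$. We have $|J|\le2$, because the profiles sum to zero and have entries in $\{0,\pm1\}$. No $\ve g_i$ with $i\notin J$ is proportional to $\ve g_1$. So there is a functional that vanishes on $\ve g_1$ and on no such $\ve g_i$. Its $4-|J|$ nonzero values sum to zero, and after a change of sign we may assume that $3-|J|$ of them are positive. Adding a small positive multiple of $\langle\ve g_1,\cdot\rangle$ makes it positive on three profiles. This proves the claim.

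Renumber the clusters and put $c_i=\lambda_{\ve g_i}$. Then $\sum_ic_i=0$. By Lemma~\ref{lem:weights}(b), the polynomials $c_1,\dots,c_{m-1}$ are positive on one of the sets $I_1,\dots,I_E$, which we call $I$.

The indices of one cluster are constant outside at most $2K\tau$ positions. Hence, in all but at most $8K\tau$ blocks, every cluster is constant. Take such a block, and let $y_i$ be the common polynomial of cluster $i$ in it. Conditions \eqref{eq:c2} and \eqref{eq:c3} give $\sum_ic_iy_i=0$ and $\sum_{T\in I}\sum_ic_i(T)y_i(T)^2=0$. Therefore
\[
\sum_{T\in I}\sum_{i<m}c_i(T)\big(y_i(T)-y_m(T)\big)^2
=\sum_{T\in I}\Big(\sum_ic_iy_i^2-2y_m\sum_ic_iy_i+y_m^2\sum_ic_i\Big)(T)=0 .
\]
Each $y_i-y_m$ thus vanishes at the $k$ points of $I$. Its degree is less than $k$, so it is zero. The pattern is then local, which contradicts Construction~\ref{con:three}.
\end{proof}

\subsection{A Detector for Four Clusters}
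The patterns left by Lemma~\ref{lem:convex} consist of two pairs of translated clusters. We exclude them with one quadratic check, after shifting each index by an amount that depends on its color.

Put $\mu_a=\lambda_a(N)$ and $c(\ve g)=\sum_ag(a)\mu_a=\lambda_{\ve g}(N)$. The polynomial $\lambda_{\ve g}$ is nonzero and its coefficients are smaller than $N$ in absolute value. Hence $c(\ve g)\ne0$ for every profile, and in particular $\mu_a\ne0$. Let $R=K\max_a|\mu_a|$. Then $\log R=O(Ek)=o(L)$.

Let $V=(2|\cA|+1)^{2K}$, which bounds the number of pairs of profiles. We choose integers $\nu_a\in\{0,\dots,V\}$ such that
\begin{equation}\label{eq:offset}
c(\ve g')\sum_ag(a)\mu_a\nu_a\ne c(\ve g)\sum_ag'(a)\mu_a\nu_a\qquad\text{for all profiles with }\ve g'\ne\pm\ve g .
\end{equation}
Such a choice exists. The difference of the two sides is a nonzero linear form in the $\nu_a$, since $\ve g$ and $\ve g'$ are not proportional. It vanishes at a uniformly random choice with probability at most $1/(V+1)$, and a union bound applies.

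\begin{construction}\label{con:four}
Let $U=4R^22^n$, and let $P$ be the least prime larger than $U(1+4R^2V)$. The check $f_4$ consists of $f_3$ and the map
\[
\ell\longmapsto\mu_{a(\ell)}\big(z(\ell)+U\nu_{a(\ell)}\big)^2\bmod P .
\]
\end{construction}

\begin{lemma}\label{lem:four}
The check $f_4$ is a $4$-detector of cost $2n+o(L)$.
\end{lemma}
\begin{proof}
The cost follows from Lemma~\ref{lem:cost} and $\log P=n+o(L)$. Suppose that a $4$-pattern passes $f_4$. By Lemma~\ref{lem:convex}, its clusters $1,2,3,4$ have profiles $\ve g,-\ve g,\ve g',-\ve g'$. If $\ve g'=-\ve g$, exchange clusters $3$ and $4$. We may thus assume that $\ve g'=\ve g$ or $\ve g'\ne\pm\ve g$.

Let $\ve z_i(a)$ be the index of the label of color $a$ in cluster $i$, and let $z_i(a)$ be the corresponding integer. Suppose that clusters $i$ and $j$ use the same colors, and let $a,a'$ be two of these. The vector
\[
\big(\ve z_i(a)-\ve z_i(a')\big)-\big(\ve z_j(a)-\ve z_j(a')\big)
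\]
satisfies the hypothesis of \eqref{eq:sigma}, so it is zero. Hence $z_i(a)-z_j(a)$ does not depend on $a$. For $i\ne j$ this difference is nonzero, because the clusters are disjoint and a label is determined by its index and color.

Put $u=z_1(a)-z_2(a)$, $u'=z_3(a)-z_4(a)$, $c=c(\ve g)$ and $c'=c(\ve g')$. Further, put
\[
Q=\sum_ag(a)\mu_a\big(z_1(a)+z_2(a)+2U\nu_a\big),\qquad
Q'=\sum_ag'(a)\mu_a\big(z_3(a)+z_4(a)+2U\nu_a\big).
\]
Evaluating \eqref{eq:c2} at $T=N$ and using \eqref{eq:digits} gives $cu+c'u'=0$. Factoring the differences of squares in the new check gives $uQ+u'Q'\equiv0\pmod P$. Multiplying this by $c'$, we obtain
\[
u\,(c'Q-cQ')\equiv0\pmod P .
\]
We have $0<|u|<P$. Moreover,
\[
c'Q-cQ'=2UW+W_0,
\]
where $W$ is the left side of \eqref{eq:offset} minus the right side, and $W_0$ collects the terms containing the $z_i(a)$. Here $|W|\le2R^2V$ and $|W_0|\le4R^22^n=U$. Thus $|c'Q-cQ'|<P$, and so $c'Q=cQ'$ in $\Z$. As $W$ is an integer and $|W_0|\le U$, this forces $W=0$. By \eqref{eq:offset}, $\ve g'=\ve g$.

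It follows that $c'=c$, $u'=-u$ and $Q'=Q$. All four clusters now use the same colors. With $v=z_3(a)-z_1(a)$, we have
\[
z_2(a)=z_1(a)-u,\qquad z_3(a)=z_1(a)+v,\qquad z_4(a)=z_1(a)+u+v .
\]
Hence $0=Q'-Q=2c(u+v)$. So $z_4(a)=z_1(a)$, which is impossible.
\end{proof}

\begin{thm}\label{thm:opt}
If $2s+\theta\le4$, then for every fixed $\epsilon\ge1$ and $0<\beta<1$,
\[
r^*=sL+\lfloor\theta/2\rfloor\log M+o(\log M).
\]
\end{thm}
\begin{proof}
The lower bound is Corollary~\ref{cor:lower}. For $w\le4$ there is a $w$-detector of cost $\lfloor w/2\rfloor n+o(L)$. This was shown in the proof of Theorem~\ref{thm:gv} for $w\le2$, in Lemmas~\ref{lem:cost} and \ref{lem:convex} for $w=3$, and in Lemma~\ref{lem:four} for $w=4$. Since $s\le1$, Lemma~\ref{lem:reduce} applies, and $\lfloor w/2\rfloor-s=\lfloor\theta/2\rfloor$.
\end{proof}

\begin{remark}
The model of \cite{SRB1,SRB2} allows $t$ substitutions in total. Every $(0,t,t)_\sub$-correcting code corrects them, and every code for that model is $(0,t,1)_\sub$-correcting. For $M=2^{\beta L}$, its optimal redundancy is therefore $(t+o(1))\log M$ if $t\le2$, and at most $(2t-1+o(1))\log M$ for every fixed $t$.
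\end{remark}

\subsection{A Construction for Many Lost Sequences}
For large $s$ it pays to use labels of about $2\log M$ bits. They need no tags, so the power sums of Graham and Sloane \cite{GrS} can be applied to them directly.

\begin{thm}\label{thm:loss}
If $\beta\le1/4$, then $r^*\le sL+2\theta\log M+O(\log L)$.
\end{thm}
\begin{proof}
Let $\Lambda=\max_{\ve x}|\cN(\ve x)|$ and $m=\lceil2\log(M\Lambda)\rceil=2\log M+O(\log L)$. A uniformly random surjective linear map $\phi:\F_2^L\to\F_2^m$ sends a given nonzero vector to zero with probability at most $2^{-m}$. For each $\cS$, it is thus injective on $\cN(\cS)$ with probability at least $1/2$. Fix a map $\phi$ that has this property for at least half of the sets $\cS$, and keep only those sets.

Read $\phi(\ve x)$ as an integer below $2^m$. Number the sequences in each fiber of $\phi$ by $b'(\ve x)\in\{0,\dots,2^{L-m}-1\}$. Let $P_2$ and $P_3$ be the least primes above $2^m$ and $\max\{2^m,2^{L-m}\}$, respectively. Let $\Code_2$ be a largest family of the kept sets that agree in
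\[
\sum_{\ve x\in\cS}\phi(\ve x)^h\bmod P_2\quad(1\le h\le s+\theta),\qquad
\sum_{\ve x\in\cS}b'(\ve x)\phi(\ve x)^h\bmod P_3\quad(0\le h<s).
\]

Let $\cS_1,\cS_2\in\Code_2$ be confusable. The sets $\cS_1\setminus\cS_2$ and $\cS_2\setminus\cS_1$ have the same size, which is at most $s+\theta$ by Lemma~\ref{lem:conf}(c). By Newton's identities their images under $\phi$ coincide, so $\phi(\cS_1)=\phi(\cS_2)$. Since $\phi$ is injective on $\cN(\cS_1)$, every member of $\cS_2\cap\cN(\cS_1)$ lies in $\cS_1$. By Lemma~\ref{lem:conf}(b), at most $s$ values of $\phi$ then belong to different sequences in the two sets. The second group of sums and the Vandermonde argument give $\cS_1=\cS_2$.

As $\beta\le1/4$, we have $\log P_3\le L-2\log M+O(\log L)$. Hence
\[
r(\Code_2)\le2(s+\theta)\log M+s(L-2\log M)+O(\log L),
\]
which is the stated bound.
\end{proof}

For $\beta>1/4$, the first $s+\theta$ power sums of the sequences themselves, modulo a prime just above $2^L$, give the known bound $(s+\theta)L+O(1)\le sL+4\theta\log M+O(1)$. So for every $\beta$ and every fixed $s$, the coefficient of $\log M$ in $r^*-sL$ lies between $\lfloor\theta/2\rfloor$ and $4\theta$.

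\section{Conclusion}\label{sec:end}
We have determined the optimal redundancy of $(s,t,\epsilon)_\ET$-correcting codes up to $o(\log M)$ whenever $2s+\theta\le4$. In these cases the sphere packing coefficient is the correct one. For larger parameters we have improved the Gilbert-Varshamov bound, except when both $s\ge2$ and $\beta>1/2$, but a gap remains.

Remark~\ref{rem:barrier} ties this gap to the fixed-distance problem for nonbinary block codes. That obstacle does not apply to substitutions with $\epsilon=1$, or to $\theta\le4$ with many lost sequences, so these may be the next cases to settle. All our bounds are asymptotic existence results. We have not given efficient encoders or decoders, and we have not determined the terms of order $\log L$.

\appendices

\section{Proof of Lemma~\ref{lem:embed}}\label{app:embed}
Put $m=\lceil\log^2L\rceil$, $d=\lceil L/\log^3L\rceil$ and $p=(\log^4L)/L$. For a word $\ve x$, let $\ve v(\ve x)\in\F_2^{2^m}$ be the indicator vector of the set of its substrings of length $m$. One edit removes at most $m$ substrings and creates at most $m$. Close sequences therefore satisfy $d_H(\ve v(\ve x),\ve v(\ve y))\le4\epsilon m$.

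A sequence of length $L$ is covered by $\lceil L/m\rceil$ substrings of length $m$ at fixed positions. Given $\ve v(\ve x)$, each of them has at most $L$ possible values. Hence, for every vector $\ve u$,
\begin{equation}\label{eq:few}
\big|\{\ve x\in\Sigma_2^L:d_H(\ve v(\ve x),\ve u)\le d\}\big|\le(2^m+1)^d\,L^{\lceil L/m\rceil}=2^{o(L)}.
\end{equation}

Let $A$ be an $L\times2^m$ matrix over $\F_2$ whose entries are independent and equal to $1$ with probability $p$. Set $\psi(\ve x)=A\ve v(\ve x)$. By the Chernoff bound, a given column has weight above $2\log^4L$ with probability at most $\exp(-(\log^4L)/3)$. So with probability $1-o(1)$ no column does. In that case the images of close sequences are at distance at most $8\epsilon m\log^4L\le\tau$.

It remains to bound the number of preimages. Fix an integer $h\ge2/\delta$. In a tuple $(\ve x_1,\dots,\ve x_h)$ of sequences, call position $i$ \emph{fresh} if $\ve v(\ve x_i)$ is at distance more than $d$ from the span of $\ve v(\ve x_1),\dots,\ve v(\ve x_{i-1})$. By \eqref{eq:few}, at most $2^{jL+o(L)}$ tuples have exactly $j$ fresh positions.

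In such a tuple, every nontrivial linear combination $\ve u$ of the $j$ fresh vectors has weight more than $d$, as one sees from the last fresh position that it involves. For a row $\ve a$ of $A$, this gives
\[
0\le\mathbb E\,(-1)^{\langle\ve a,\ve u\rangle}\le(1-2p)^d\le L^{-2}.
\]
By Fourier inversion on $\F_2^j$, the inner products of $\ve a$ with the fresh vectors take any prescribed values with probability at most $2^{-j}(1+2^hL^{-2})$. The $L$ rows are independent. For a given $\ve y\in\Sigma_2^L$, all members of the tuple are thus mapped to $\ve y$ with probability at most $(1+o(1))2^{-jL}$.

Summing over all tuples and all $\ve y$, we obtain
\[
\mathbb E\sum_{\ve y}|\psi^{-1}(\ve y)|^h\le2^{L+o(L)}.
\]
By Markov's inequality, with probability at least $1/2$ every point has at most $2^{L/h+o(L)}\le2^{\delta L}$ preimages. For large $L$, some matrix $A$ has both properties. \qed

\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}
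Up to renaming the colors, the number of systems of at most three profiles is bounded in terms of $K$. So there is an integer $B=B(K)$ with the following property. If some real functional is positive on the profiles of a system, then some $\phi:\cA\to\{-B,\dots,B\}$ satisfies $\langle\phi,\ve g\rangle\ge1$ for each of its profiles $\ve g$. Only the values of $\phi$ on at most $3K$ colors matter.

Choose $\phi_1,\dots,\phi_E:\cA\to\{-B,\dots,B\}$ independently and uniformly. A given assignment of values to $3K$ colors is matched by none of them with probability $(1-(2B+1)^{-3K})^E$. There are at most $((2B+1)|\cA|)^{3K}$ assignments. For a suitable $E=O(\log|\cA|)=O(\log^8L)$, we can therefore fix $\phi_1,\dots,\phi_E$ so that every assignment is matched.

Now put
\[
\pi_i(T)=\prod_{j\ne i}(T-jk^2)^2,\qquad
\lambda_a=\sum_{i=1}^E\phi_i(a)\,\pi_i,\qquad
I_i=\{ik^2+1,\dots,ik^2+k\},
\]
where $j$ ranges over $1,\dots,E$. The coefficients of $\lambda_a$ have absolute value at most $EB(1+Ek^2)^{2E}=2^{O(\log^9L)}$, which proves (a).

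For $T\in I_i$ and $j\ne i$, we have $\pi_i(T)>0$ and
\[
0\le\frac{\pi_j(T)}{\pi_i(T)}=\frac{(T-ik^2)^2}{(T-jk^2)^2}\le\frac1{(k-1)^2}.
\]
Given a system as in (b), choose $i$ such that $\langle\phi_i,\ve g\rangle\ge1$ for each of its profiles. Then, for $T\in I_i$ and large $L$,
\[
\lambda_{\ve g}(T)=\sum_j\langle\phi_j,\ve g\rangle\,\pi_j(T)\ge\pi_i(T)\Big(1-\frac{KBE}{(k-1)^2}\Big)>0 .
\]
This proves (b). \qed

\end{document}
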